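# Ghost resonances from finite to infinite time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we solve the Dyson equation of a ghost resonance in a finite interval of time $T$, keeping the full energy dependence of the self-energy and the violation of energy conservation at the vertices. For every coupling at which the first-sheet complex poles exist, we prove that the limit $T\to\infty$ exists and reproduces the resummed propagator uniformly on the real energy axis, peak included. The limit is the same for the Feynman, anti-Feynman and fakeon prescriptions. In particular, for a Feynman ghost it is the decaying propagator with a reversed arrow of time, and not the growing one defined by the Lee–Wick contour. For a narrow resonance we obtain the transition between the two in closed form. For a ghost at rest coupled to light fields, it occurs at $T_*\simeq(2/\Gamma)\log(2m/\Gamma)$, which is also the time at which the series of self-energy insertions stops converging.

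## 1 Introduction

Higher-derivative theories such as Lee–Wick electrodynamics [1] and Quadratic Gravity [2] owe their good ultraviolet behavior to a massive ghost. When the ghost lies above a multiparticle threshold, its resummed propagator has two complex conjugate poles, $M^2$ and $M^{*2}$, in the first Riemann sheet [1,3–6].

The resummed expression does not by itself determine the propagation in time. Fix the spatial momentum and set $\omega=\sqrt{m^2+\vec p^{\,2}}$ and $\Omega=\sqrt{M^2+\vec p^{\,2}}$, with ${\rm Im}\,\Omega>0$. For a narrow resonance there are two candidates:

$$
G_{\rm grow}(t)\simeq-\frac{e^{-i\Omega|t|}}{2\omega}\,,\qquad G_{\rm dec}(t)\simeq+\frac{e^{i\Omega|t|}}{2\omega}\,. \tag{1}
$$

The first follows from the Lee–Wick contour, which passes above $\Omega$. It carries positive energies forward in time, and it is the propagator assigned to a Feynman ghost in the operator formalism [5,7–9]. The second follows from integrating along the real axis, and carries positive energies backward in time. It is usually obtained by forbidding growing modes through a future boundary condition [1,3,4], or from the anti-Feynman prescription [10].

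Buoninfante [6] pointed out that the resummation itself needs a justification, because the geometric series diverges around the peak. He proposed to seek one in a quantum field theory (QFT) formulated in a finite interval of time, and also argued that loops cannot reverse the arrow of time of a Feynman ghost.

Finite-time dressed propagators were computed by Anselmi [11] for ordinary particles and fakeons, with a constant self-energy and with energy conservation restored at the vertices. Ref. [8] treats ghosts in a large-time approximation, and supports the real-axis resummation for the Feynman prescription by analytic continuation. Most recently, Strumia [12] found that a resonantly produced fakeon behaves as a time-advanced Lee–Wick resonance, whereas the amplitudes of an indefinite-norm ghost run away.

### Aim of this work

We intend to treat the finite-time resummation without these approximations, and to determine which propagator it selects. The main result is that the infinite-time limit is the decaying one *even for a Feynman ghost*. For the fakeon the physical conclusion is that of [12], and we supply a convergence proof at arbitrary coupling.

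The sections contain the following.

- **Sec. 2:** We turn the three prescriptions into boundary conditions and reduce the Dyson equation exactly.
- **Sec. 3:** We prove that the infinite-time limit exists and is independent of the prescription.
- **Sec. 4:** For narrow resonances we derive the transition between the two propagators (1) and the radius of convergence of the series. We also treat smooth switching.
- **Sec. 5:** We discuss the arrow of time and the scope of the results.
- **Sec. 6:** We collect the conclusions.

**Conventions.** We set $\hbar=1$ and the speed of light to one, and use the mostly plus signature. Fourier transforms are $\hat f(\nu)=\int{\rm d}t\,e^{i\nu t}f(t)$. The momentum $\vec p$ is fixed throughout. On $I=[-T/2,T/2]$ we use the norm $\|u\|=\|u\|_\infty+\|\dot u\|_\infty$. Constants $C$ do not depend on $T$.

## 2 A field theory model in finite time

### 2.1 Self-energy and poles

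We take the model of [6],

$$
\mathcal L=-\frac12\left(\partial_\mu\chi\partial^\mu\chi+\mu^2\chi^2\right)-\frac a2\left(\partial_\mu\phi\partial^\mu\phi+m^2\phi^2\right)-\frac g2\phi\chi^2\,, \tag{2}
$$

with $m>2\mu>0$. The field $\phi$ is a ghost for $a=-1$. Writing the $\chi$-loop as $\Sigma=\lambda\sigma$ with $\lambda=g^2/32\pi$, the formal resummation gives

$$
\bar G_a(z)=\frac{ia}{z-m^2+a\lambda\sigma(z)}\,,\qquad \sigma(z)=\sigma(0)+\frac z\pi\int_{M_{\rm th}^2}^\infty\frac{\beta(s)\,{\rm d}s}{s(s-z)}\,. \tag{3}
$$

Here $z=-p^2$, $\sigma(0)$ is real, $M_{\rm th}=2\mu$ and $\beta(s)=\sqrt{1-4\mu^2/s}$. With $N$ light fields, the chain of bubbles is exact as $N\to\infty$ [4,5].

Define the even function $S(\nu)=\sigma(\nu^2-\vec p^{\,2}+i0)$. Our results hold for any self-energy of the form (3) with the following properties.

- **(A1)** $M_{\rm th}>0$ and $\beta>0$ above threshold. The function $\sigma$ is continuous in the closed upper half plane and is $\mathcal O(\log|z|)$ at infinity.
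- **(A2)** $S$ is locally absolutely continuous, and $S'/(1+|\nu|)\in L^{3/2}(\mathbb R)$.
- **(A3)** (Needed only in sec. 4.) The function $\sigma$ continues analytically from above to a disc around $m^2>M_{\rm th}^2$. The mass is renormalized so that $\sigma(m^2+i0)=i\beta_0$.

The model (2) satisfies all three. In particular, $S'$ has only inverse-square-root singularities at threshold and falls off as $1/\nu$.

**Poles.** Let $F(z)=z-m^2-\lambda\sigma(z)$. By a *ghost resonance* we mean that $F(M^2)=0$ for some $M^2$ with ${\rm Im}\,M^2>0$ in the first sheet. The second divided difference of $F$ at the points $z,M^2,M^{*2}$ then gives

$$
F(z)=-(z-M^2)(z-M^{*2})\,\frac\lambda\pi\int_{M_{\rm th}^2}^\infty\frac{\beta(s)\,{\rm d}s}{(s-z)\,|s-M^2|^2}\,. \tag{4}
$$

The integral has a positive imaginary part for ${\rm Im}\,z>0$, and it is positive and increasing below threshold. On the cut, ${\rm Im}\,F(s+i0)=-\lambda\beta(s)<0$. Hence $M^2$ is simple, it is the only zero in the closed upper half plane, and

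$$
F(s)<0\qquad\text{for }s\le M_{\rm th}^2\,. \tag{5}
$$

Conversely, if (5) holds, the phase of $F$ increases by $\pi$ along the real axis and by $\pi$ along a large semicircle, so the zero exists. These facts are instances of known factorization [13] and pole-counting [14] arguments.

### 2.2 Dressed propagator

The free propagator is $iaR_0(t-t')$, where

$$
R_0(t)=\frac{\eta\cos\omega t-i\sin\omega|t|}{2i\omega}\,,\qquad(-\partial_t^2-\omega^2)R_0=\delta\,. \tag{6}
$$

The Feynman, anti-Feynman and fakeon prescriptions correspond to $\eta=1,-1,0$, respectively.

As in [11], all vertices are restricted to $I$, and we treat the mass counterterm in the same way. The self-energy becomes $\lambda S_T$, where $S_T$ extends a function by zero outside $I$, multiplies its Fourier transform by $S$, and restricts the result to $I$.

Set $\zeta=a\lambda$ and $K=R_0S_T$, with $R_0$ acting by convolution over $I$. The dressed propagator $G_T=iaR_T$ is given by the series

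$$
R_T(\cdot,t')=\sum_{n=0}^\infty(-\zeta K)^nR_0(\cdot-t')\,, \tag{7}
$$

and obeys the Dyson equation

$$
(1+\zeta K)R_T(\cdot,t')=R_0(\cdot-t')\,. \tag{8}
$$

For $\eta=1$, it is the normalized time-ordered two-point function between the free vacua at $\mp T/2$.

**Meaning of the resummation.** For $u$ in the Sobolev space $H^1(I)$, the function $(1+|\nu|)\hat u$ is the sum of a bounded and a square-integrable function. By (A1), $S_T$ is therefore bounded from $H^1(I)$ to $L^2(I)$. Since $R_0$ maps $L^2(I)$ to $H^2(I)$, the operator $K$ is compact on $H^1(I)$.

The solution of (8) is thus a *single-valued meromorphic function* of $\zeta\in\mathbb C$. It is the unique continuation of (7), and we take it as the definition of $G_T$. No choice of contour or Riemann sheet enters.

Let $\lambda_c(T)$ be the smallest $|\zeta|$ for which $1+\zeta K$ is not invertible. The series converges for $|\zeta|<\lambda_c$. For $|\zeta|>\lambda_c$, take a left eigenvector of $K$ whose eigenvalue has modulus $1/\lambda_c$. It cannot annihilate all the functions $R_0(\cdot-t')$, because their closed span contains the range of $K$. The series then diverges for some $t'$.

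**Prescriptions as boundary conditions.** Let $f$ be supported in $I$. For $t\ge T/2$, the convolution $R_0*f$ is proportional to $\eta\cos\omega t-i\sin\omega t$ if $f$ is even, and to $\cos\omega t-i\eta\sin\omega t$ if $f$ is odd. Writing $u_\pm(t)=[u(t)\pm u(-t)]/2$, we see that $u=R_0*f$ satisfies

$$
\ell_\pm[u]\equiv P_\pm\,\dot u_\pm(T/2)+Q_\pm\,\omega\,u_\pm(T/2)=0\,. \tag{9}
$$

With $\vartheta=\omega T/2$, the coefficients are:

| Prescription | $(P_+,Q_+)$ | $(P_-,Q_-)$ |
|---|---|---|
| Feynman | $(1,i)$ | $(1,i)$ |
| anti-Feynman | $(1,-i)$ | $(1,-i)$ |
| fakeon | $(\sin\vartheta,-\cos\vartheta)$ | $(\cos\vartheta,\sin\vartheta)$ |

In each case $\ell_+[\cos\omega t]\neq0$ and $\ell_-[\sin\omega t]\neq0$, so no non-zero free solution satisfies (9). For $t'$ inside $I$, eq. (8) is therefore equivalent to

$$
(-\partial_t^2-\omega^2)u+\zeta S_Tu=\delta(t-t')\,,\qquad\ell_\pm[u]=0\,. \tag{10}
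$$

### 2.3 Exact reduction

Let $D(\nu)=\nu^2-\omega^2+\zeta S(\nu)$. For a ghost resonance, $D$ vanishes at the point $\Omega$ of the open first quadrant. We factor out the zeros $\pm\Omega$:

$$
D(\nu)=(\nu^2-\Omega^2)\,w(\nu)\,,\qquad w=1+\hat k\,,\qquad\hat k(\nu)=\zeta\,\frac{S(\nu)-S(\Omega)}{\nu^2-\Omega^2}\,. \tag{11}
$$

If $\hat f$ and $\hat f'$ are in $L^{3/2}$, the Hausdorff–Young inequality gives $(1+|t|)f\in L^3$, and Hölder's inequality then gives $f\in L^1$. By (A1) and (A2), this criterion applies to both $\hat k$ and $\nu\hat k$. The kernel $k$ is thus even, with

$$
\|k\|_{1,1}\equiv\|k\|_1+\|\dot k\|_1<\infty\,.
$$

Define

$$
W_T=1+k_T\,,\qquad(k_Tu)(t)=\int_I{\rm d}t''\,k(t-t'')\,u(t'')\,.
$$

This operator commutes with $t\to-t$. For bounded $u$, the function $k_Tu$ is continuously differentiable, and

$$
\|k_Tu\|\le\|k\|_{1,1}\|u\|_\infty\,. \tag{12}
$$

Now apply (11) to the zero extension of $u$ and restrict to the interior of $I$. The first factor is a local operator, so the differential equation in (10) becomes exactly

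$$
(-\partial_t^2-\Omega^2)\,W_Tu=\delta(t-t')\,. \tag{13}
$$

Its general solution is $W_Tu=y_{t'}+\alpha_+e_++\alpha_-e_-$, where $y_{t'}(t)=y(t-t')$ and

$$
y(t)=\frac i{2\Omega}e^{i\Omega|t|}\,,\qquad e_\pm(t)=e^{i\Omega(T/2-t)}\pm e^{i\Omega(T/2+t)}\,. \tag{14}
$$

Suppose that $W_T$ is invertible, and define

$$
\Delta_\pm=\ell_\pm\big[W_T^{-1}e_\pm\big]\,. \tag{15}
$$

By parity, the two boundary conditions decouple. The operator $1+\zeta K$ is invertible if and only if $\Delta_+\Delta_-\ne0$, and in that case

$$
R_T(\cdot,t')=W_T^{-1}y_{t'}-\sum_\pm\frac{\ell_\pm\big[W_T^{-1}y_{t'}\big]}{\Delta_\pm}\,W_T^{-1}e_\pm\,. \tag{16}
$$

The prescription enters only through the coefficients of the last two terms.

## 3 The infinite-time limit

In this section $\zeta=-\lambda$, where $\lambda>0$ is any coupling that gives a ghost resonance. The essential step is to show that $\Delta_\pm$ stay away from zero as $T\to\infty$.

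### 3.1 Comparison with the line and the half-line

By sec. 2.1, $w$ has no real zeros. It is even and tends to one, so its winding number vanishes. For a kernel $k\in L^1$ whose symbol $w=1+\hat k$ has no real zeros and zero winding number, two classical theorems apply.

- **Half-line** [15]. One has $w=w_+w_-$, with $w_\pm$ analytic and non-zero in the upper and lower half planes, respectively, and
$$\log w_+(z)=\frac1{2\pi i}\int_{\mathbb R}\frac{\log w(\nu)}{\nu-z}\,{\rm d}\nu\,.$$
For $f\in L^1\cap L^\infty(0,\infty)$, the equation $\psi+k*\psi=f$ on $(0,\infty)$ has a unique solution in the same space. It is given by $\hat\psi=w_+^{-1}[\hat f/w_-]_+$, where $[\,\cdot\,]_+$ keeps the part supported at positive times.
- **Finite intervals** [16, ch. III]. For all sufficiently large $T$, the operator $W_T$ is invertible on $L^1(I)$, with an inverse bounded uniformly in $T$.

Since $k$ is even, duality gives the same bound on $L^\infty(I)$. Eq. (12) extends it to the norm $\|\cdot\|$.

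Suppose that $v\in L^1\cap L^\infty(\mathbb R)$ obeys $v+k*v=f$ on $I$. Then $f-W_Tv$ is the convolution of $k$ with the part of $v$ outside $I$. Consequently,

$$
\|W_T^{-1}f-v\|+\|W_T^{-1}f-v\|_{L^1(I)}\le C\left(\|v\|_{L^\infty(\mathbb R\setminus I)}+\|v\|_{L^1(\mathbb R\setminus I)}\right). \tag{17}
$$

We apply this estimate to two functions.

**The line.** Define

$$
R_\infty(t)=\int_{\mathbb R}\frac{{\rm d}\nu}{2\pi}\,\frac{e^{-i\nu t}}{D(\nu)}\,,\qquad G_\infty=-iR_\infty\,, \tag{18}
$$

so that $R_\infty+k*R_\infty=y$. By Wiener's lemma, $1/w=1+\hat l$ with $l\in L^1$, and thus $R_\infty=y+l*y$. It follows that

$$
\varepsilon(x)\equiv\sup_{|t|\ge x}\left(|R_\infty|+|\dot R_\infty|\right)+\int_{|t|\ge x}{\rm d}t\,|R_\infty| \tag{19}
$$

is bounded for $x>0$ and tends to zero as $x\to\infty$.

**The half-line.** Let $\psi$ solve $\psi+k*\psi=e^{i\Omega x}$ on $x>0$, with $\psi=0$ for $x<0$. Since $k,\dot k\in L^1$, the equation shows that $\psi$ is continuously differentiable on $[0,\infty)$ and that $\psi,\psi'\to0$ at infinity. The solution formula gives

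$$
\hat\psi(\nu)=\frac i{(\nu+\Omega)\,w_-(-\Omega)\,w_+(\nu)}\,.
$$

Take $\nu=i\kappa$ with $\kappa\to+\infty$. The left-hand side is $\psi(0)/\kappa+\psi'(0)/\kappa^2+o(\kappa^{-2})$. On the right-hand side, $\log w$ is integrable, so

$$
\log w_+(i\kappa)=\frac1{2\pi\kappa}\int_{\mathbb R}{\rm d}\nu\,\log w(\nu)+o(\kappa^{-1})\,.
$$

Comparing the two expansions, we find $\psi(0)=1/w_-(-\Omega)\ne0$ and

$$
\psi'(0)=ic\,\psi(0)\,,\qquad c=\Omega+\frac i\pi\int_0^\infty{\rm d}\nu\,\log w(\nu)\,. \tag{20}
$$

By (17), $W_T^{-1}e_\pm=\psi(T/2-t)\pm\psi(T/2+t)+o(1)$ in the norm $\|\cdot\|$. Therefore

$$
\Delta_\pm=\psi(0)\,(Q_\pm\omega-icP_\pm)+o(1)\,. \tag{21}
$$

### 3.2 Location of the boundary frequency

We now show that $c$ lies in the open first quadrant. We use the elementary integral

$$
\frac1\pi\int_0^\infty{\rm d}x\,\log\left(1+\frac{u^2}{x^2}\right)=u\,,\qquad{\rm Re}\,u>0\,. \tag{22}
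$$

**Imaginary part.** By (4), $w$ is analytic in the first quadrant and has no zeros in its closure. Moreover, $\log w=\mathcal O(\log|\nu|/|\nu|^2)$ at infinity. We can therefore rotate the integral in (20) to $\nu=i\kappa$.

On this axis, (5) gives $D(i\kappa)<0$, so that

$$
w(i\kappa)=\frac{|D(i\kappa)|/\kappa^2}{1+\Omega^2/\kappa^2}\,.
$$

Using (22) with $u=\Omega$, we obtain the exact relation

$$
c=2\Omega-\frac1\pi\int_0^\infty{\rm d}\kappa\,\log\frac{|D(i\kappa)|}{\kappa^2}\qquad\Rightarrow\qquad{\rm Im}\,c=2\,{\rm Im}\,\Omega>0\,. \tag{23}
$$

**Real part.** On the real axis, (22) with $u=-i\Omega$ turns (20) into

$$
c=\frac i\pi\int_0^\infty{\rm d}\nu\,\log\frac{D(\nu)}{\nu^2}\,,
$$

where $\arg D\to0$ at infinity. Above threshold ${\rm Im}\,D<0$, and below threshold $D<0$. Hence $\arg D\in[-\pi,0)$, and

$$
{\rm Re}\,c=-\frac1\pi\int_0^\infty{\rm d}\nu\,\arg D(\nu)>0\,. \tag{24}
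$$

We can now examine the factor $Q_\pm\omega-icP_\pm$ in (21).

- For a Feynman ghost it equals $i(\omega-c)$, which is non-zero by (23).
- For an anti-Feynman ghost it equals $-i(\omega+c)$, which is non-zero for the same reason.
- For a fakeon, $(P_\pm,Q_\pm)$ lies on the real unit circle. By (24), $\omega$ and $-ic$ are linearly independent over $\mathbb R$. The modulus therefore has a positive minimum on that circle.

In all three cases, $|\Delta_\pm|$ is bounded away from zero for large $T$.

### 3.3 Convergence and summary

Let $d=T/2-|t'|$. By (17), $W_T^{-1}y_{t'}$ differs from $R_\infty(\cdot-t')$ by at most $C\varepsilon(d)$ in both norms. The numerators in (16) are then $\mathcal O(\varepsilon(d))$. The functions $W_T^{-1}e_\pm$ are bounded in both norms, because ${\rm Im}\,\Omega>0$. We have proven the following.

**Result 1.** *Assume (A1) and (A2), and take any coupling that gives a ghost resonance. For each of the three prescriptions and all sufficiently large $T$, the Dyson equation has a unique solution, and*

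$$
\sup_{t\in I}\big|G_T(t,t')-G_\infty(t-t')\big|+\int_I{\rm d}t\,\big|G_T(t,t')-G_\infty(t-t')\big|\le C\,\varepsilon\!\left(\frac T2-|t'|\right). \tag{25}
$$

Averaging over $t'$ gives the corresponding statement in momentum space:

$$
\sup_{\nu\in\mathbb R}\left|\frac1T\int_I{\rm d}t\int_I{\rm d}t'\,e^{i\nu(t-t')}G_T(t,t')-\bar G_-(\nu^2-\vec p^{\,2}+i0)\right|\le\frac CT\int_0^{T/2}{\rm d}x\,\varepsilon(x)\ \longrightarrow\ 0\,. \tag{26}
$$

This justifies the resummed expression at all real energies, including those where its geometric series diverges.

To display the time dependence, we insert in (18) the first-sheet spectral representation [3,5,6]

$$
\bar G_-(z)=\frac{-iZ}{z-M^2}+\frac{-iZ^*}{z-M^{*2}}+\int_{M_{\rm th}^2}^\infty{\rm d}s\,\frac{i\rho(s)}{z-s}\,,
$$

where $Z=1/F'(M^2)$ and $\rho=\lambda\beta/(\pi|F|^2)$. With $E_s=\sqrt{s+\vec p^{\,2}}$, we get

$$
G_\infty(t)=\frac Z{2\Omega}e^{i\Omega|t|}-\frac{Z^*}{2\Omega^*}e^{-i\Omega^*|t|}+\int_{M_{\rm th}^2}^\infty{\rm d}s\,\rho(s)\,\frac{e^{-iE_s|t|}}{2E_s}\,. \tag{27}
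$$

The Lee–Wick contour gives instead $G_\infty(t)-(Z/\Omega)\cos\Omega t$, which grows exponentially.

## 4 Narrow resonances

We now assume (A3) and ask how long a Feynman ghost takes to reach (27). To study convergence as well, we allow $\zeta$ to be small and complex.

### 4.1 Boundary terms at weak coupling

By the implicit function theorem, $D$ has a zero

$$
\Omega=\omega-i\gamma_1\zeta+\mathcal O(\zeta^2)\,,\qquad\gamma_1=\frac{\beta_0}{2\omega}\,. \tag{28}
$$

For a ghost, ${\rm Im}\,\Omega\simeq\gamma\equiv\lambda\gamma_1=m\Gamma/2\omega$, where $\Gamma=\lambda\beta_0/m$ is the width.

By (A3), the quotient in (11) is regular near $\nu=\pm\omega$ and depends analytically on $\Omega$. The reduction of sec. 2.3 therefore still applies, and in the norm $\|\cdot\|_{1,1}$ we have

$$
k=\zeta k_0+\mathcal O(\zeta^2)\,,\qquad\hat k_0(\nu)=\frac{S(\nu)-i\beta_0}{\nu^2-\omega^2}\,.
$$

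The Neumann series and (12) show that $W_T$ is invertible for every $T$, with

$$
\big\|W_T^{-1}v-v+k_Tv\big\|\le C|\zeta|^2\|v\|_\infty\,. \tag{29}
$$

Rotating $k_0(0)=\frac1\pi\int_0^\infty{\rm d}\nu\,\hat k_0$ to the imaginary axis gives

$$
k_0(0)=-\frac{\beta_0+i\bar\sigma}{2\omega}\,,\qquad\bar\sigma\equiv\frac{2\omega}\pi\int_0^\infty{\rm d}\kappa\,\frac{\sigma(-\kappa^2-\vec p^{\,2})}{\kappa^2+\omega^2}\in\mathbb R\,. \tag{30}
$$

Take the Feynman prescription with ${\rm Im}\,\Omega\ge0$, and set $X=e^{i\Omega T}$. Since $|e_\pm|\le2$, eq. (29) gives, uniformly in $T$,

$$
\Delta_\pm=-i(\Omega-\omega)\pm i(\Omega+\omega)X-\zeta\int_0^T{\rm d}x\,(\dot k_0+i\omega k_0)(x)\left[e^{i\Omega x}\pm e^{i\Omega(T-x)}\right]+\mathcal O(\zeta^2)\,. \tag{31}
$$

In the joint limit $\zeta\to0$ and $T\to\infty$, this becomes

$$
\Delta_\pm=-2i\omega\,(\zeta r_1\mp X)+o(|\zeta|+|X|)\,,\qquad r_1=\frac{\bar\sigma-2i\beta_0}{4\omega^2}\neq0\,. \tag{32}
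$$

To prove (32), it suffices to consider sequences along which $|X|$ converges. If its limit is non-zero, all terms of order $\zeta$ belong to the error. If $X\to0$, the square bracket in (31) is bounded and tends to $e^{i\omega x}$ at fixed $x$. By dominated convergence, the integral tends to $\int_0^\infty{\rm d}x\,(k_0e^{i\omega x})'=-k_0(0)$. Eqs. (28) and (30) then give (32).

For ${\rm Im}\,\Omega<0$ we replace $\Omega$ by $-\Omega$ in (14), which keeps the basis bounded. The same computation gives $\Delta_\pm=2i\omega+\mathcal O(\zeta)$, so there are no zeros in this region.

### 4.2 Reversal of the arrow of time

For a Feynman ghost, $\zeta=-\lambda$, define

$$
r=-\lambda r_1\,,\qquad q=r\,e^{-i\Omega T}\,,\qquad T_*=\frac1\gamma\log\frac1{|r|}\,. \tag{33}
$$

If $q^2$ stays away from one, eq. (32) reads $\Delta_\pm=\pm2i\omega X(1\mp q)(1+o(1))$, and $|\Delta_\pm|\ge(\lambda+|X|)/C$.

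Direct evaluation gives $\ell_\pm[y_{t'}]=-(\Omega+\omega)\,e_\pm(t')/4\Omega$. From (16) and (29) we then have

$$
R_T(t,t')=y(t-t')+\sum_\pm\frac{[e_\pm(t)+\mathcal O(\lambda)]\,[e_\pm(t')+\mathcal O(\lambda)]}{2\Delta_\pm}+\mathcal O(\lambda)\,.
$$

Here $e_+=2e^{i\Omega T/2}\cos\Omega t$ and $e_-=-2ie^{i\Omega T/2}\sin\Omega t$. For bounded $\gamma|t|$ and $\gamma|t'|$, both are $\mathcal O(|X|^{1/2})$. The corrections in the numerator therefore contribute at most

$$
C\,\frac{\lambda|X|^{1/2}+\lambda^2}{\lambda+|X|}=\mathcal O(\lambda^{1/2})\,.
$$

We are left with

$$
R_T(t,t')=\frac1{2i\omega}\left[-e^{i\Omega|t-t'|}+\frac{2\cos\Omega t\,\cos\Omega t'}{1-q}+\frac{2\sin\Omega t\,\sin\Omega t'}{1+q}\right]+o(1)\,.
$$

Collecting the terms gives the following.

**Result 2.** *Fix $L,\epsilon>0$. As $\lambda\to0$, the dressed propagator of a Feynman ghost is*

$$
G_T(t,t')=-\frac{e^{-i\Omega|t-t'|}+2q\cos\Omega(t+t')+q^2e^{i\Omega|t-t'|}}{2\omega\,(1-q^2)}+o(1)\,. \tag{34}
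$$

*The error is uniform for $\gamma T\ge\epsilon$, $|1-q^2|\ge\epsilon$, and $t,t'\in I$ with $\gamma|t|,\gamma|t'|\le L$.*

For $T$ of order $T_*$ we have $|q|\simeq e^{\gamma(T-T_*)}$. Eq. (34) reduces to $G_{\rm grow}$ for $|q|\ll1$ and to $G_{\rm dec}$ for $|q|\gg1$. The transition occurs in a window of size $1/\gamma$ around $T_*$.

In the model (2) with $\vec p=0$ and $\mu/m\to0$, we have $\sigma(z)\to-\frac1\pi\log(-z/m^2)$. Thus $\beta_0\to1$ and $\bar\sigma\to0$, so that

$$
r\simeq\frac{i\Gamma}{2m}\,,\qquad T_*\simeq\frac2\Gamma\log\frac{2m}\Gamma\,. \tag{35}
$$

### 4.3 Radius of convergence

We need the zero of $\Delta_+\Delta_-$ closest to $\zeta=0$ as $T\to\infty$. Set $\xi=-\gamma_1\zeta T$. For $|\xi|=\mathcal O(\log T)$, eq. (28) gives $X=e^{i\omega T-\xi}(1+o(1))$.

**Feynman prescription.** Define $\xi_T>0$ by

$$
\xi_T\,e^{\xi_T}=\frac{\gamma_1T}{|r_1|}\,. \tag{36}
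$$

By (32), any zero with $|\xi|\le2\xi_T$ satisfies $|X|=|\zeta r_1|(1+o(1))$. Hence

$$
|\xi|\,e^{|\xi|}\ge|\xi|\,e^{{\rm Re}\,\xi}=\xi_T\,e^{\xi_T}(1+o(1))\,,
$$

which implies $|\xi|\ge\xi_T-o(1)$.

To see that this bound is attained, write $\xi=\xi_T+v$ with $|v|\le4$. Uniformly in this disc,

$$
\frac{e^{\xi_T}\Delta_+}{2i\omega}=\frac{r_1}{|r_1|}+e^{i\omega T-v}+o(1)\,.
$$

The leading expression has a simple zero at a purely imaginary $v$ with $|v|\le\pi$. By Rouché's theorem, $\Delta_+$ has a zero within $o(1)$ of it. Since $\xi_T\to\infty$, this zero has $|\xi|=\xi_T+o(1)$.

**Anti-Feynman prescription.** The two half planes exchange roles. There are no zeros for ${\rm Im}\,\Omega>0$. For ${\rm Im}\,\Omega\le0$, eq. (31) with $(\Omega,\omega)\to(-\Omega,-\omega)$ gives

$$
\Delta_\pm=-2i\omega\left(\frac{\zeta\bar\sigma}{4\omega^2}\pm X^{-1}\right)+o\big(|\zeta|+|X|^{-1}\big)\,.
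$$

If $\bar\sigma\ne0$, the previous argument applies with $\xi\to-\xi$.

**Fakeon prescription.** For $|\xi|\le4$, the functions $\cos\Omega t$ and $\sin\Omega t$ are bounded on $I$, and we use them in place of $e_\pm$. Then

$$
\Delta_\pm=\mp\omega\cos\frac{(\Omega-\omega)T}2+\mathcal O(\zeta)=\mp\omega\cosh\frac\xi2+o(1)\,.
$$

By Hurwitz's theorem, the nearest zeros tend to $\xi=\pm i\pi$.

**Result 3.** *As $T\to\infty$, the radius of convergence of the series (7) satisfies*

$$
\gamma_1T\,\lambda_c(T)=\begin{cases}\xi_T+o(1)&\text{Feynman},\\ \pi+o(1)&\text{fakeon}.\end{cases} \tag{37}
$$

*If $\bar\sigma\ne0$, the first line also holds for the anti-Feynman prescription, with $r_1$ replaced by $\bar\sigma/4\omega^2$ in (36).*

The definitions imply $\gamma(T-T_*)=\gamma T-\xi_T+\log(\gamma T/\xi_T)$. At weak coupling, the Feynman series therefore stops converging at $T=T_*+o(1/\gamma)$. For a fakeon at rest the threshold is $\Gamma T=2\pi$, to be compared with the sufficient condition $\Gamma T<\pi$ of [11].

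### 4.4 Smooth switching

We now check that the reversal does not rely on a discontinuous coupling. Multiply the interaction by $h_T(t)=h(T/2-|t|)$, where $h$ is smooth, $h(0)=0$, and $h(x)=1$ for $x\ge\tau$. The profile is fixed as $T$ grows. The operator $S_T$ becomes $h_TS_Th_T=S_T+V$, with

$$
V=(h_T-1)S_Th_T+S_T(h_T-1)\,.
$$

By the criterion of sec. 2.3, $S(\nu)/(1-i\nu)$ is the transform of some $n\in L^1$. Thus $S_Tv=n*(v+\dot v)$, where $\dot v$ includes the delta functions at the endpoints.

Each term of $V$ contains a factor supported within $\tau$ of the endpoints, so $\|Vv\|_1\le C\|v\|$. Moreover, dominated convergence applies to $Vv$ in $L^1$ whenever $v$ and $\dot v$ are bounded and converge at each fixed distance from the endpoints.

Eq. (13) now holds with $W_T$ replaced by $W_T+\zeta\,y*V$. This operator is again $1+\mathcal O(\zeta)$ in the norm $\|\cdot\|$, uniformly in $T$. For the Feynman prescription, eq. (31) acquires the term

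$$
\zeta\int_I{\rm d}t\,e^{i\Omega(T/2-t)}\,(Ve_\pm)(t)\,.
$$

When $X\to0$, this integral tends to $\int_0^\infty{\rm d}x\,e^{i\omega x}\,V_\infty e^{i\omega x}$, where $V_\infty$ is the half-line version of $V$. Evaluating it by Parseval's identity at $\omega+i0$, we recover (32) with $r_1$ replaced by

$$
r_h=\frac i{2\omega}\int_{\mathbb R}\frac{{\rm d}\nu}{2\pi}\,\frac{S(\nu)\,\varphi(\omega+\nu)\,\varphi(\omega-\nu)}{\nu^2-\omega^2-i0}\,,\qquad\varphi(\nu)=\int_0^\tau{\rm d}x\,h'(x)\,e^{i\nu x}\,. \tag{38}
$$

Provided $r_h\ne0$, Result 2 and the Feynman part of Result 3 follow with this replacement.

The limit $G_T(t,t')\to G_\infty(t-t')$ also holds at fixed, sufficiently small $\lambda$. Indeed, $X\to0$ leaves $|\Delta_\pm|\ge\omega\lambda|r_h|$, while the only new error term in the argument of sec. 3.3 is controlled by $\|VR_\infty(\cdot-t')\|_1\to0$.

The coefficient $r_h$ is quadratic in the profile, and it tends to $r_1\ne0$ when a given ramp is compressed. Its vanishing is therefore non-generic.

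## 5 Discussion

### 5.1 Origin of the reversal

Eq. (34) has a simple interpretation. Switching on the interaction creates a pair of ghosts with amplitude $r$. The pair evolves with the growing factor $e^{-2i\Omega T}$, and is absorbed with amplitude $r$ when the interaction is switched off. Repetitions of this process sum to $1/(1-q^2)$.

For an ordinary particle the same factor decays, and the process is negligible. For a ghost it dominates beyond $T_*$, however small $r$ is. Number-conserving truncations of the Friedrichs–Lee type have $r=0$, so they retain only $G_{\rm grow}$.

An analogous mechanism is known in optics. In a sufficiently thick amplifying slab the series of multiple reflections diverges, and the closed Fresnel formula selects the opposite root of the wave number [17].

### 5.2 Comparison with previous results

- Refs. [6,8] conclude that a Feynman ghost propagates positive energies forward in time when $T$ is short compared with $1/\Gamma$. Result 2 confirms this and extends it up to $T_*$. The stronger claim of [6], that quantum effects cannot change the arrow of time, fails for the dressed propagator beyond $T_*$.
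- The propagator used in [5,7–9] refers to the vacuum defined by the complex-mass asymptotic fields. Result 1 shows that it is not the infinite-time limit of the propagator between free vacua. The two differ by a smooth function of $t$, so they obey the same sum rule, $Z+Z^*=1+\int{\rm d}s\,\rho(s)$.
- If the dressed fakeon is defined by (8), its limit has the absorptive part $\pi\rho$. This agrees with [12]. It differs from the average of the two boundary values proposed in [6].

### 5.3 Scope

Our statements concern the time-ordered in–out propagator. They do not remove the growth of the retarded response, and they do not establish stability or positive probabilities. Beyond $T_*$, the Feynman propagator is the unique meromorphic continuation of the perturbative series. We do not claim that it is a convergent sum over Fock states.

The limits are taken at fixed $\vec p$ and with a fixed switching profile. Adiabatic regularizations whose ramp grows with $T$, such as the one used in [18], are not covered. Neither are self-energies with internal ghost lines, nor the four-derivative propagator of Quadratic Gravity, which has an additional real pole and a self-energy that violates (A1).

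## 6 Conclusions

We reduced the finite-time Dyson equation of a ghost resonance to the exact formula (16), and obtained three results from it.

- At any coupling for which the complex poles exist, the finite-time propagator converges to the resummed one, uniformly on the real energy axis. The limit is the same for the Feynman, anti-Feynman and fakeon prescriptions. This answers the question raised in [6] for the two-derivative model studied there.
- At weak coupling, the propagator of a Feynman ghost passes from the growing, forward-propagating form to the decaying, backward-propagating one according to (34). No condition against growing modes is imposed, and the effect survives generic smooth switching.
- The Feynman series converges up to the same time $T_*$, which exceeds the inverse width by a logarithm of the coupling. The fakeon series at rest converges up to $\Gamma T=2\pi$.

It remains open whether the same selection occurs when two dressed ghost lines appear in a loop, where the prescriptions may remain inequivalent.

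## References

[1] T. D. Lee and G. C. Wick, Nucl. Phys. B **9** (1969) 209; Phys. Rev. D **2** (1970) 1033.

[2] K. S. Stelle, Phys. Rev. D **16** (1977) 953.

[3] S. Coleman, "Acausality," in *7th International School of Subnuclear Physics (Ettore Majorana)*, 1969.

[4] B. Grinstein, D. O'Connell and M. B. Wise, Phys. Rev. D **79** (2009) 105019, arXiv:0805.2156.

[5] J. Kubo and T. Kugo, "Anti-instability of complex ghost," PTEP **2024** (2024) 053B01, arXiv:2402.15956.

[6] L. Buoninfante, "Remarks on ghost resonances," JHEP **02** (2025) 186, arXiv:2501.04097.

[7] L. Buoninfante, "Asymptotic quantum dynamics of ghost fields," JHEP **10** (2026) 035, arXiv:2605.29047.

[8] L. Buoninfante, "Ghosts versus unstable particles in quantum field theory," JHEP **10** (2026) 250, arXiv:2606.18349.

[9] L. Buoninfante, "The ghost and its secret partner," arXiv:2611.10128.

[10] J. F. Donoghue and G. Menezes, Phys. Rev. D **100** (2019) 105006, arXiv:1908.02416; Phys. Rev. Lett. **123** (2019) 171601, arXiv:1908.04170.

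[11] D. Anselmi, "Propagators and widths of physical and purely virtual particles in a finite interval of time," JHEP **07** (2023) 099, arXiv:2304.07643.

[12] A. Strumia, "Quantum gravity despite ghosts?," arXiv:2612.45415.

[13] A. Dijksma, H. Langer, A. Luger and Yu. Shondin, Integr. Equ. Oper. Theory **36** (2000) 121.

[14] Y. Hayashi and K.-I. Kondo, "Complex poles and spectral function of Yang-Mills theory," Phys. Rev. D **99** (2019) 074001, arXiv:1812.03116.

[15] M. G. Krein, "Integral equations on a half-line with kernel depending upon the difference of the arguments," Amer. Math. Soc. Transl. (2) **22** (1962) 163.

[16] I. C. Gohberg and I. A. Fel'dman, *Convolution Equations and Projection Methods for Their Solution*, Transl. Math. Monogr. **41**, AMS, 1974.

[17] J. Skaar, Phys. Rev. E **73** (2006) 026605; V. U. Nazarov and Y.-C. Chang, Opt. Lett. **32** (2007) 2939; T. S. Mansuripur and M. Mansuripur, Appl. Phys. Lett. **104** (2014) 121106.

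[18] J. Kubo and T. Kugo, PTEP **2023** (2023) 123B02, arXiv:2308.09006.
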